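\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\cl}[1]{{#1}^{\mathrm{cc}}}
\newcommand{\gd}{\trianglerighteq}
\newcommand{\tto}{\rightsquigarrow}
\DeclareMathOperator{\ctype}{ctype}
\DeclareMathOperator{\cat}{Cat}
\DeclareMathOperator{\reading}{rowword}
\DeclareMathOperator{\ccharge}{cocharge}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title{Conserved quantities for catabolism insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blasiak's theorem that catabolism insertion computes
catabolizability. Words act on partitions by adding boxes, and iterating this
action produces a sequence of numbers that no step of the algorithm changes and
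that catabolism merely shifts. This yields an explicit formula for
catabolizability, from which its invariance properties can be read off. We also
recover the Shimozono--Weyman dominance criterion, Hanada's shuffle inequality,
and Blasiak's analogue of Greene's Theorem.
\end{abstract}

\maketitle

\section{Introduction}
The Garsia--Procesi module $R_\lambda$ is a graded quotient of the coinvariant
ring of the symmetric group \cite{GP}. By a formula of Lascoux (see
\cite{La}, \cite{SW}), its Frobenius series is the sum of
$t^{\ccharge(T)}s_{\sh(T)}$ over the standard tableaux $T$ whose
catabolizability $\ctype(T)$ dominates $\lambda$. Blasiak
\cite[Theorem 3.4]{B} proved that $\ctype(P(u))$ can be computed from a standard
word $u$ by an insertion algorithm, without forming the insertion tableau
$P(u)$. This theorem is used in recent work on bases of $R_\lambda$ and related
modules \cite{H}, \cite{CH}, \cite{CGH}. The only proof of it that we know is
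the original one.

That proof compares runs of the algorithm on two nearby words. It follows the
letters in which they differ through successive passes, with cases according to
which of these letters are inserted. It then identifies the output by using a
description of $\ctype$ taken from \cite{SW}. We replace these arguments by a
formula. Let the letter $a\geq0$ act on a partition by adding a box to row $a+1$
if possible and doing nothing otherwise, and let $\partial$ delete the first
row. If $z$ is the cocharge labeling of $u$ and $\lambda=\ctype(P(u))$, then
\begin{equation}\label{e intro}
\lambda_1+\dots+\lambda_k=\text{the first part of }(z\partial)^k(\emptyset).
\end{equation}
Both corotation and catabolism amount to regrouping the factors of
$z\partial z\partial\cdots z\partial$, and Knuth invariance comes down to the
fact that a weakly increasing function commutes with $\min$. No two runs of the
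algorithm are ever compared. The only outside result used is Knuth's theorem; in
particular, the existence of $\ctype$ is proved along the way.

Several ingredients are borrowed. The action of letters on partitions is the
dynamics of queues in tandem, which O'Connell \cite[\S3]{O} identified with a
part of column insertion. It is a variant of Fomin's Schur operators \cite{Fo},
and the relations in Lemma \ref{l action}(i) are the local plactic relations of
\cite{FG}. Encoding a state of the algorithm by a single word, and bounding the
number of steps by cocharge, are ideas from \cite{B}. What we believe to be new
is formula (\ref{e intro}) and the proof built on it.

Definitions are collected in \S\ref{s background}. The theorem is stated in
\S\ref{ss statement} and proved in \S\ref{ss proof}, and \S\ref{ss corollaries}
contains some further consequences.

\section{Cocharge and catabolism}\label{s background}
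The material of this section is standard, and our conventions agree with
\cite{B}.

\subsection{}
A \emph{standard word} is a permutation of $1,\dots,n$. We write $u,v$ for
standard words and $x,y,z$ for words in the letters $0,1,2,\dots$. Adding
(resp.\ subtracting) $1$ from every letter of $y$ gives $y^+$ (resp.\ $y^-$).
Partitions are padded with zeros and added componentwise, $\epsilon_i$ is the
$i$-th unit vector, and $\gd$ is dominance order. For a partition $\nu$, put
\[ z_\nu=\cdots2^{\nu_3}1^{\nu_2}0^{\nu_1}. \]
This is the word denoted $\reading(Z_\nu)$ in \cite{B}.

The \emph{Knuth transformations} act on three adjacent letters by
$acb\leftrightarrow cab$ for $a\leq b<c$ and $bac\leftrightarrow bca$ for
$a<b\leq c$. Knuth's theorem says that two words have the same insertion tableau
if and only if they are connected by Knuth transformations; moreover, the row
reading word of a tableau $T$ inserts to $T$ \cite[Chapters 2--3]{F}.

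\subsection{}
The \emph{cocharge labeling} $\cl{u}$ replaces each number of $u$ by a label.
The label of $1$ is $0$. The label of $i+1$ equals that of $i$ if $i+1$ is to
the right of $i$, and is one greater otherwise. Thus labels weakly increase with
the numbers, and strictly so when the larger number is to the left of the
smaller. A word $z$ is a \emph{cocharge word}, that is, of the form $\cl{u}$,
exactly when
\begin{equation}\label{e criterion}
\text{for each letter $i\geq1$ of $z$, some $i$ lies to the left of some $i-1$.}
\end{equation}
One recovers $u$ by numbering the $0$'s from left to right, then the $1$'s, and
so on.

Exchanging two adjacent numbers of $u$ that are not consecutive integers does
not change the label of any number. Hence a Knuth transformation of $u$ induces
one of $\cl{u}$. A \emph{catabolism transformation} exchanges two adjacent
numbers whose labels differ by at least $2$; it induces the same exchange in
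$\cl{u}$.

A \emph{corotation} moves the last number of $u$, assumed different from $1$, to
the front. The label of this number goes up by one and the other labels are
unchanged, so $\cl{u}=ya$ becomes $a^+y$. The corotation is \emph{non-zero} if
$a\geq1$.

\subsection{}
Let $T$ be a nonempty standard tableau, and let $m$ be maximal such that
$1,\dots,m$ lie in its first row. For $1\leq r\leq m$, write
$\reading(T)=S\,1\,2\cdots r\,R$, where $S$ is the reading word of the rows
after the first. The \emph{$r$-catabolism} $\cat_r(T)$ is $P(v)$, where $v$ is
the standard word obtained from $RS$ by subtracting $r$ from each number. For a
partition $\lambda$ of $|T|$, call $T$ \emph{$\lambda$-catabolizable} if
$\lambda_1\leq m$ and $\cat_{\lambda_1}(T)$ is
$(\lambda_2,\lambda_3,\dots)$-catabolizable. The recursion ends with the empty
tableau and the empty partition. The \emph{catabolizability} $\ctype(T)$ is the
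greatest such $\lambda$ in dominance order; we will see that there is one.

The labels of $\reading(T)$ fill $T$ semistandardly. So the $m$ labels $0$ begin
the first row, and any label $1$ outside that row sits directly below a $0$.
Therefore
\begin{equation}\label{e cat}
\cl{\reading(T)}=y\,0^m x\qquad\text{and}\qquad\cl{v}=0^{m-r}x\,y^-,
\end{equation}
where $x$ and $y$ contain no $0$, and $y$ contains at most $m$ letters $1$. To
get the second formula, corotate the numbers of $R$, which gives the labeling
$1^{m-r}x^+y\,0^r$. Then delete $1,\dots,r$, which lowers the remaining labels
by one.

\section{Catabolism insertion and its conserved quantities}

\subsection{}\label{ss statement}
Here are Blasiak's algorithm and theorem.

\begin{algorithm}[{\cite[Algorithm 3.1]{B}}]\label{a insertion}
Given a standard word $u$, start with the pair $(\cl{u},\emptyset)$. As long as
the word of the pair is nonempty, perform the \emph{step}
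\[
(ya,\nu)\longmapsto
\begin{cases}
(y,\ \nu+\epsilon_{a+1})&\text{if $\nu+\epsilon_{a+1}$ is a partition,}\\
(a^+y,\ \nu)&\text{otherwise,}
\end{cases}
\]
where $a$ is the last letter. The output $F(u)$ is the last partition reached.
\end{algorithm}

\begin{theorem}[{\cite[Theorem 3.4]{B}}]\label{t main}
Let $u$ be a standard word of length $n$.
\begin{enumerate}
\item[(i)] For each pair $(x,\nu)$ reached from $u$, the word $xz_\nu$ is a
cocharge word.
\item[(ii)] The algorithm stops after at most $n+\binom n2$ steps.
\item[(iii)] $F$ is invariant under non-zero corotations.
\item[(iv)] $F$ is invariant under catabolism transformations.
\item[(v)] $F$ is invariant under Knuth transformations.
\item[(vi)] $F(u)=\ctype(P(u))$.
\end{enumerate}
\end{theorem}

\subsection{}\label{ss proof}
A letter $a$ acts on a partition $\mu$ by
\begin{equation}\label{e action}
\mu_{a+1}\longmapsto\min(\mu_{a+1}+1,\ \mu_a),\qquad\text{where }\mu_0=\infty,
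\end{equation}
leaving the other parts alone. We say that $a$ is \emph{blocked} if
$\mu_{a+1}=\mu_a$. Let $\partial(\mu)=(\mu_2,\mu_3,\dots)$. A product of letters
and $\partial$'s acts by composition, rightmost factor first, and $\equiv$ means
that two products act in the same way. For any word $z$ and $k\geq0$, define
\[ d_k(z)=\text{the first part of }(z\partial)^k(\emptyset). \]
These numbers depend only on the action of $z$.

\begin{example}
Take $z=023103120$. For $k=1,\dots,6$, the partitions
$(z\partial)^k(\emptyset)$ are
\[ 321,\quad5321,\quad6432,\quad7542,\quad8642,\quad9642, \]
and the sequence is constant from then on. The increments of $d_k(z)$ form the
partition $(3,2,1,1,1,1)$, which is the output found for this word in
\cite[Example 3.2]{B}.
\end{example}

\begin{lemma}\label{l action}
The action has the following properties.
\begin{enumerate}
\item[(i)] Letters that differ by at least $2$ commute, and Knuth
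transformations do not change the action of a word.
\item[(ii)] $z_\nu(\mu)=\mu+\nu$. Hence $az_\nu\equiv z_{\nu+\epsilon_{a+1}}$ if
$\nu+\epsilon_{a+1}$ is a partition, and $az_\nu\equiv z_\nu a$ otherwise.
\item[(iii)] $\partial\,0\equiv\partial$, and $\partial a^+\equiv a\partial$ for
$a\geq1$. If $y$ has no $0$ and at most $m$ letters $1$, then
$\partial y\,0^m\equiv y^-\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (i) is clear from (\ref{e action}). The Knuth transformations
not covered by it say that $ba$ commutes with $a$ and with $b$, where $b=a+1$.
Neither letter changes $\mu_a$. Put $g(t)=\min(t+1,\mu_a)$ and
$(p,q)=(\mu_{a+1},\mu_{a+2})$. As $\mu_a\geq p\geq q$, the images of $(p,q)$
under $a$, $b$ and $ba$ are
\[ (g(p),\,q),\qquad(p,\,\min(p,g(q))),\qquad(g(p),\,g(q)). \]
The third map commutes with the first two because $g$ commutes with $\min$.

For (ii), the word $z_\nu$ adds $\nu_1$ boxes to the first row, then $\nu_2$ to
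the second, and so on. No letter is blocked, since a sum of partitions is a
partition. The first identity follows for the same reason. If
$\nu+\epsilon_{a+1}$ is not a partition, then $a\geq1$ and $\nu_a=\nu_{a+1}$, so
$a$ is blocked at $\mu+\nu$ exactly when it is blocked at $\mu$.

For (iii), the letter $0$ affects only the first row. Deleting that row turns
the rule for $a+1$ into the rule for $a$, except that a $1$ can be blocked and a
$0$ cannot. After $0^m$ has acted, the first row exceeds the second by at least
$m$, so no $1$ of $y$ is blocked.
\end{proof}

\begin{lemma}\label{l regroup}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] $d_k(a^+y)=d_k(ya)$ for every word $y$ and letter $a\geq1$.
\item[(ii)] For $x,y,m,r$ as in \emph{(\ref{e cat})}, we have $d_1(y\,0^mx)=m$
and
\[ d_{k+1}(y\,0^mx)=r+d_k(0^{m-r}x\,y^-). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{l action}(iii) gives, for all $k\geq0$,
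\[
(a^+y\,\partial)^k\,a^+\equiv a^+(ya\,\partial)^k
\quad\text{and}\quad
(y\,0^mx\,\partial)^{k+1}\equiv y\,0^m(x\,y^-\partial)^k\,x\,\partial .
\]
Apply these to $\emptyset$. A word with no $0$ fixes $\emptyset$ and never
changes a first part. So the first identity gives (i), and the second gives
$d_{k+1}(y\,0^mx)=m+d_k(x\,y^-)$. This proves (ii), because
$\partial\,0\equiv\partial$ shows that prefixing a $0$ to a word raises $d_k$ by
one when $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
Attach the word $xz_\nu$ to the pair $(x,\nu)$. It is initially $\cl{u}$, and
the two kinds of step change it by
\begin{equation}\label{e steps}
y\,a\,z_\nu\tto y\,z_{\nu+\epsilon_{a+1}}
\qquad\text{and}\qquad
y\,a\,z_\nu\tto y\,z_\nu\,a\tto a^+y\,z_\nu ,
\end{equation}
with $a\geq1$ and $\nu_a=\nu_{a+1}$ in the second kind.

Each of these three moves preserves (\ref{e criterion}). The first carries $a$
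to the right past larger letters only. The second may carry $a$ past an $a-1$ of
$z_\nu$, but then $z_\nu$ has its own $a$ to the left of that letter, as
$\nu_a=\nu_{a+1}$. The third is a corotation. This proves (i).

There are at most $n$ steps of the first kind, and they preserve the sum of the
letters of $xz_\nu$. A step of the second kind raises this sum by one. The sum
is at most $\binom n2$ for any cocharge word of length $n$, so (ii) follows.

Each move in (\ref{e steps}) also preserves $d_k$, by Lemmas \ref{l action}(ii)
and \ref{l regroup}(i). The last word is $z_\nu$ with $\nu=F(u)$, and
$(z_\nu\partial)^k(\emptyset)=\nu+\partial\nu+\dots+\partial^{k-1}\nu$. Hence
\begin{equation}\label{e formula}
F(u)_1+\dots+F(u)_k=d_k(\cl{u})\qquad\text{for all }k.
\end{equation}
Now (iii) follows from Lemma \ref{l regroup}(i), and (iv) and (v) from Lemma
\ref{l action}(i).

By (v), we may write $d_k(T)$ for $d_k(\cl{u})$ when $T=P(u)$. For a partition
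$\lambda$ of $n$, we claim that
\begin{equation}\label{e dominance}
\text{$T$ is $\lambda$-catabolizable}\iff
\lambda_1+\dots+\lambda_k\leq d_k(T)\text{ for all }k\geq1.
\end{equation}
This is trivial for $n=0$. For $n>0$, Lemma \ref{l regroup}(ii) shows that the
inequality for $k=1$ says $\lambda_1\leq m$. Given this, the same lemma with
$r=\lambda_1$ turns the other inequalities into those for $\cat_{\lambda_1}(T)$
and $(\lambda_2,\lambda_3,\dots)$. The claim follows by induction. By
(\ref{e formula}) and (\ref{e dominance}), $T$ is $\lambda$-catabolizable if and
only if $F(u)\gd\lambda$. As $F(u)$ is itself a partition of $n$, it is the
greatest such $\lambda$, which proves (vi).
\end{proof}

\subsection{}\label{ss corollaries}
We have now proved formula (\ref{e intro}), and also the criterion of \cite{SW}
that $T$ is $\lambda$-catabolizable if and only if $\ctype(T)\gd\lambda$. Taking
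$r=m$ in Lemma \ref{l regroup}(ii) gives the usual recursion
$\ctype(T)=(m,\ctype(\cat_m(T)))$. Three more known results follow quickly. We
abbreviate $\ctype(P(u))$ to $\ctype(u)$.

\begin{corollary}[{\cite[Corollary 3.5]{B}}]
The only statistic on standard words that has the invariance properties
\emph{(iii)--(v)} and takes the value $\lambda$ when $\cl{u}=z_\lambda$ is
$\ctype$.
\end{corollary}

\begin{proof}
We have seen that $\ctype$ has these properties. For uniqueness we observe, as
in \cite{B}, that the moves (\ref{e steps}) are composed of the permitted
transformations. Inside $z_\nu$, the letter $a$ passes letters other than
$a-1,a,a+1$ by catabolism transformations. It passes the rest by
\[
a(a^+)^pa^q\tto(a^+)^pa^{q+1}\quad(p\leq q),\qquad
a^{q+1}(a^-)^q\tto a^q(a^-)^qa .
\]
In both cases the right side is the reading word of the insertion tableau of the
left, so the two are connected by Knuth transformations. These preserve
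(\ref{e criterion}) and lift to Knuth transformations of standard words.
\end{proof}

\begin{corollary}[{\cite[Theorem B]{H}}]
If $\cl{u}$ is a shuffle of $\cl{v_1},\dots,\cl{v_l}$, then
$\ctype(u)\gd\ctype(v_1)+\dots+\ctype(v_l)$.
\end{corollary}

\begin{proof}
By (\ref{e action}), letters preserve containment of partitions, and
$a(\mu+\nu)\supseteq a(\mu)+\nu$. So if $z$ is a shuffle of any two words $x$
and $y$, then $z(\mu+\nu)\supseteq x(\mu)+y(\nu)$. Since $\partial$ preserves
sums and containment,
\begin{equation}\label{e shuffle}
d_k(z)\geq d_k(x)+d_k(y).
\end{equation}
Iterate this and apply (\ref{e intro}).
\end{proof}

Let $z=\cl{u}$ have letters $z_1,\dots,z_n$, and put $\tilde z(p-tn)=z_p+t$ for
$1\leq p\leq n$ and $t\geq0$. A \emph{chain} of length $l$ is a sequence of
integers $n\geq j_0>\dots>j_{l-1}$ with $\tilde z(j_i)=i$. Let $I_k$ be the
greatest total length of a family of chains, each of length at most $k$, all of
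whose entries are distinct modulo $n$.

\begin{corollary}[{\cite[Theorem 3.11]{B}}]
$I_k=\ctype(u)_1+\dots+\ctype(u)_k$.
\end{corollary}

\begin{proof}
Algorithm \ref{a insertion} examines the letters $\tilde z(j)$ for
$j=n,n-1,\dots$, skipping each residue class that has already produced a box.
Much as in \cite{H}, write $j$ in the box that it produces. The columns of the
resulting filling are chains, and all its entries are distinct modulo $n$. Its
first $k$ rows show that $I_k\geq d_k(z)$.

Conversely, take a chain $j_i=p_i-t_in$ of length $l\leq k$ with the $p_i$
distinct, and let $x$ be the subword of $z$ in these positions. The $t_i$ weakly
increase. So the sequence $z_{p_i}=i-t_i$, which starts at $0$, can rise only by
one, and only when $p_i$ moves left. Thus $x$ satisfies (\ref{e criterion}), and
(\ref{e formula}) gives $d_k(x)=l$, since a partition of $l$ has at most $k$
nonzero parts. Applying (\ref{e shuffle}) to the chains of a family and the
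leftover letters gives $d_k(z)\geq I_k$.
\end{proof}

\end{document}
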